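# Weighted Hessian estimates for p-harmonic functions far below the Bochner threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a $p$-harmonic function in dimension $n\ge3$, Bochner's identity gives $|Du|^{s/2-1}Du\in W^{1,2}_{\rm loc}$ when $s>(p-1)(n-2)/(n-1)$. We prove that the true threshold is strictly smaller for every $p$, and that it tends to the optimal value $0$ as $p\to2$. Using the recent $C^{1,\alpha}$ estimate for $\infty$-harmonic functions, we also prove that it is bounded independently of $p$.

## 1. Results

Let $n\ge3$ and $1<p<\infty$. For a $p$-harmonic function $u$ in $\Omega\subset\mathbb R^n$ put $w=|Du|$ and $V_s=w^{s/2-1}Du$, with $V_s=0$ where $w=0$. Call $s>0$ *admissible* if, for all such $u$, we have $V_s\in W^{1,2}_{\rm loc}(\Omega)$ and
$$\int_{B_r}|DV_s|^2\le \frac{C(n,p,s)}{r^2}\int_{B_{2r}}|Du|^s\qquad\text{whenever }B_{2r}\Subset\Omega. \tag{1}$$
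With $s=p+2-\gamma$, this is the conclusion of Theorem 1.1 of Dong, Peng, Zhang and Zhou [1]. Set
$$s_*(n,p)=\inf\{s>0: s\text{ is admissible}\},\qquad s_0(n,p)=\frac{(p-1)(n-2)}{n-1}.$$
The conclusion fails at $s=0$. Indeed, $Du/|Du|$ has nonzero winding number around a critical point of a nonconstant planar solution, and one can add dummy variables.

### Previous results

- Dong, Peng, Zhang and Zhou [1] proved $s_*\le\max\{s_0,\frac{n-2}{n-1}\}$. Sarsa [2] improved this to $s_*\le s_0$.
- For $p>2$, Kim [3] proved admissibility in a small, effectively computable interval below $s_0$.
- For $n=3$ and $p>2$, Kim [4] reached an exponent $s<1$. He builds on a Gauss–Bonnet argument on level surfaces, which he credits to a manuscript of Jin.
- If $Du\in C^{\beta}$, then $V_s\in C^1$ for $s>2/\beta$; see Nguyen and Truong [5]. The Liouville theorem of Ma, Wang and Zhu [6] corresponds to $\beta=B/(p-1)$ for any fixed $B$ and large $p$. By this route it would give $s_*=o(p)$.

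Thus near $p=2$ the known bounds stay close to $\frac{n-2}{n-1}$, and for $n\ge4$ no bound independent of $p$ was known.

### New results

For large $p$ we use the following result from a recent preprint.

**Theorem O** (OpenAI [7]). *There are $\alpha_n\in(0,1/3]$ and $C(n)$ such that every bounded $\infty$-harmonic function $v$ in $B_1$ satisfies*
$$\|Dv\|_{L^\infty(B_{1/2})}+[Dv]_{C^{\alpha_n}(B_{1/2})}\le C(n)\operatorname{osc}_{B_1}v .$$

**Theorem 1.** *Let $n\ge3$.*

*(a) There is $\varepsilon_n>0$ such that, if $|p-2|\le\varepsilon\le\varepsilon_n$ and $\varepsilon>0$, then*
$$s_*(n,p)\le(4n+3)\,\frac{\log\log(1/\varepsilon)}{\log(1/\varepsilon)} .$$

*(b) We have $\limsup_{p\to\infty}s_*(n,p)\le2/\alpha_n$. In particular $\sup_{1<p<\infty}s_*(n,p)<\infty$.*

*(c) For every $p\in(1,\infty)$, the set of admissible exponents is the open interval $(s_*,\infty)$, and $s_*<s_0$.*

In the notation of [1], the range $\gamma<\min\{p+\frac n{n-1},\,3+\frac{p-1}{n-1}\}$ becomes:

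- $\gamma<p+2-o(1)$ as $p\to2$, which is asymptotically sharp in every dimension;
- $\gamma<p+2-C(n)$ for all $p$, which is sharp up to an additive dimensional constant.

Part (b) is new for $n\ge4$. Part (c) goes below Sarsa's threshold also for $1<p<2$. It also shows that every exponent for which (1) is known, including Kim's, can be lowered, although this gain is not effective.

Part (b) rests on the next result. The planar case of (i) is due to Xu [8, Theorem 5.2].

**Theorem 2.** *(i) Let $p_j\to\infty$. Let $u_j$ be $p_j$-harmonic in $\Omega$, with $|Du_j|\le1$ and $u_j\to v$ locally uniformly. Then $Du_j\to Dv$ locally uniformly.*

*(ii) If $0<\beta<\alpha_n$ and $p\ge p_0(n,\beta)$, then every $p$-harmonic function is in $C^{1,\beta}_{\rm loc}$.*

Only Theorems 1(b) and 2 depend on Theorem O. We do not decide whether $s_*=0$ for all $p$, nor whether $u\in W^{2,2}_{\rm loc}$ for all $p$ when $n\ge4$.

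## 2. Preliminaries and a covering criterion

We write $(f)_E$ for the mean of $f$ over $E$. We use the following classical facts about $p$-harmonic functions (see [9], together with Schauder theory).

**(F1)** There is $\theta=\theta(n,p)>0$ with $r^\theta[Du]_{C^\theta(B_r)}\le C(n,p)\sup_{B_{2r}}w$.

**(F2)** The function $u$ is real analytic in $\{w>0\}$. If $0<M/K\le w\le M$ in $B(x,r)$, then $|D^ku(x)|\le C(n,p,K,k)Mr^{1-k}$ for $k\ge1$.

**(F3)** For every $s>0$, $\sup_{B_{3r/2}}w^s\le C(n,p,s)(w^s)_{B_{2r}}$.

Let $\mathcal H_p$ be the class of $p$-harmonic functions in $B_2$ with $w\le1$, and put
$$I_s(u;E)=\int_{E\cap\{w>0\}}w^{s-2}|D^2u|^2 .$$
Then *$s$ is admissible if and only if $\sup_{u\in\mathcal H_p}I_s(u;B_1)<\infty$.*

Indeed, $|DV_s|^2$ is comparable to $w^{s-2}|D^2u|^2$ on $\{w>0\}$, which gives necessity. Conversely, suppose the supremum is finite. The locally Lipschitz fields $(w^{s/2}-t)_+Du/w$ are then bounded in $W^{1,2}_{\rm loc}$ and converge uniformly to $V_s$ as $t\downarrow0$. Scaling, covering $B_r$ by balls of radius $r/4$, and (F3) give (1).

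In particular, every number larger than an admissible one is admissible.

**Lemma 3.** *Let $s>0$. Suppose that for each $u\in\mathcal H_p$ there are at most countably many balls $B(x_i,r_i)$ with $B(x_i,2r_i)\subset B_2$ such that*
$$\sum_i M_i^s r_i^{n-2}\le\frac12,\qquad\text{where } M_i=\sup_{B(x_i,2r_i)}w, \tag{2}$$
*and $I_s(u;B_1\setminus\bigcup_iB(x_i,r_i))\le C_0$, with $C_0$ independent of $u$. Then $s$ is admissible.*

*The second condition is automatic if the balls cover $\overline B_1\cap\{w\le\delta\}$ for some $\delta>0$ independent of $u$.*

*Proof.* By (F1) and (F2), $|D^2u|\le C(n,p,\tau)$ on $B_1\cap\{w>\tau\}$ for each $\tau>0$. This proves the last assertion and shows that
$$J(\tau)=\sup_{u\in\mathcal H_p}I_s(u;B_1\cap\{w>\tau\})<\infty .$$
If $M_i>0$, then $u(x_i+r_i\,\cdot)/(r_iM_i)\in\mathcal H_p$. Since $M_i\le1$,
$$I_s(u;B(x_i,r_i)\cap\{w>\tau\})\le M_i^sr_i^{n-2}J(\tau/M_i)\le M_i^sr_i^{n-2}J(\tau).$$
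Hence $J(\tau)\le C_0+\frac12J(\tau)$, so $J(\tau)\le2C_0$. Let $\tau\downarrow0$. ∎

### The linearized equation

On $\{w>0\}$ put
$$\nu=Du/w,\qquad a=I+(p-2)\nu\otimes\nu,\qquad Lf=w^{2-p}\operatorname{div}(w^{p-2}aDf).$$
In the splitting $\mathbb R\nu\oplus\nu^\perp$ write
$$D^2u=w\begin{pmatrix}h&g^T\\ g&S\end{pmatrix}.$$
Then $D\log w=h\nu+g$ and $(\nu\cdot D)\nu=g$. The equation reads $\operatorname{div}\nu=\operatorname{tr}S=-(p-1)h$, so
$$|S|^2\ge\frac{(p-1)^2}{n-1}h^2. \tag{3}$$

Since $Lu_{x_k}=0$, every smooth $F$ satisfies $L[F(Du)]=\operatorname{tr}(D^2F(Du)\,D^2u\,a\,D^2u)$. The $\nu\nu$ entry of $D^2u\,a\,D^2u$ and its trace over $\nu^\perp$ are, respectively,
$$\mathcal R=w^2\big(|g|^2+(p-1)h^2\big),\qquad \mathcal T=w^2\big(|S|^2+(p-1)|g|^2\big).$$
Therefore, for smooth $\varphi$ and any constant vector $Y$,
$$L[\varphi(w)]=\varphi''(w)\mathcal R+\frac{\varphi'(w)}w\mathcal T,\qquad L|Du-Y|^2=2(\mathcal R+\mathcal T). \tag{4}$$

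## 3. Exponents near 2: proof of Theorem 1(a)

In this section constants depend only on $n$. We approximate $u$ by a harmonic polynomial of logarithmic degree and then apply Bézout's theorem. Such counting is familiar from the work of Han, Hardt and Lin on singular sets of linear equations.

**Lemma 4.** *Let $|p-2|\le\varepsilon$, with $\varepsilon>0$ small, and let $u\in\mathcal H_p$. There is a harmonic polynomial $P$ of degree at most $C\log(1/\varepsilon)$ with $|Du-DP|\le C\varepsilon$ in $B_{3/2}$.*

*Proof.* Assume $u(0)=0$. Let $u^t$ solve $\operatorname{div}((|Du^t|^2+t)^{(p-2)/2}Du^t)=0$ in $B_{15/8}$ with boundary values $u$. As in [1], these functions are smooth in the interior, bounded by $2$, and converge locally uniformly to $u$ as $t\downarrow0$.

They satisfy $|\Delta u^t|\le\varepsilon|D^2u^t|$. For small $\varepsilon$, the Calderón–Zygmund inequality and absorption, as in the proof of [10, Theorem 9.11], give $\|D^2u^t\|_{L^{2n}(B_{7/4})}\le C$. Hence $\|\Delta u\|_{L^{2n}(B_{7/4})}\le C\varepsilon$.

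Subtracting from $u$ the Newtonian potential of $\mathbf 1_{B_{7/4}}\Delta u$ gives a harmonic function $H$ with $|Du-DH|\le C\varepsilon$ in $B_{7/4}$. Expand $H=\sum H_k$ in homogeneous harmonic polynomials. Since $DH$ is bounded in $B_{7/4}$, we have $|DH_k|\le Ck^n(6/7)^k$ in $B_{3/2}$. Truncate the series at degree $C\log(1/\varepsilon)$. ∎

**Lemma 5.** *Let $P$ be a harmonic polynomial of degree at most $N$, where $N\ge2$. Put $W=|DP|$ and suppose $W\le e^N$ in $B_{3/2}$. Then $\overline B_1\cap\{W\le1\}$ is covered by balls $B(x_i,r_i)$ such that*
$$B(x_i,2r_i)\subset B_{5/4}\cap\{W\le8\},\qquad \sum_i r_i^{n-2}\le CN^{4n+2}.$$

*Proof. Step 1: counting.* On $\{W>0\}$ let $\omega=DP/W$ and
$$J_{kl}=\partial_k\omega_k\,\partial_l\omega_l-\partial_l\omega_k\,\partial_k\omega_l .$$
Since $P$ is harmonic,
$$\Delta\log W=\frac{|D^2P|^2-2|D^2P\,\omega|^2}{W^2}=\operatorname{tr}\big((D\omega)^2\big)-(\operatorname{div}\omega)^2=-2\sum_{k<l}J_{kl}.$$

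Fix all variables except $x_k,x_l$, and let $b,b'$ be nonzero numbers. A point where $(\omega_k,\omega_l)=(b,b')$ and $J_{kl}\ne0$ is a common zero of the polynomials
$$P_{x_k}^2-b^2W^2,\qquad P_{x_l}^2-b'^2W^2 .$$
Their Jacobian there is $4bb'W^4J_{kl}\neq0$. By Bézout's theorem there are at most $4N^2$ such points.

The map $(\omega_k,\omega_l)$ takes values in the unit disc, so the area formula gives $\int|J_{kl}|\,dx_kdx_l\le4\pi N^2$. By Fubini's theorem,
$$\int_{B_{3/2}\cap\{W>0\}}|\Delta\log W|\le CN^2 .$$

*Step 2: an energy bound.* Put
$$f(t)=\min\{(t-\log2)_+,\log2\},\qquad \Phi(t)=\int_{-\infty}^tf,\qquad \psi=f(\log W).$$
Thus $\psi=0$ where $W\le2$, and $\psi=\log2$ where $W\ge4$. Also $0\le\Phi(\log W)\le N$ in $B_{3/2}$.

Take $0\le\eta\in C_c^\infty(B_{3/2})$ with $\eta=1$ on $B_{5/4}$. Integration by parts gives
$$\int\eta|D\psi|^2=\int\eta\,D\psi\cdot D\log W=-\int\eta\psi\,\Delta\log W+\int\Phi(\log W)\Delta\eta\le CN^2. \tag{5}$$

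*Step 3: the covering.* For $x\in\overline B_1\cap\{W\le1\}$ let $d(x)=\min\{\frac14,\operatorname{dist}(x,\{W\ge8\})\}$. By Vitali's lemma there are points $x_i$ of this set such that, with $d_i=d(x_i)$, the balls $B(x_i,d_i/10)$ are disjoint and the balls $B(x_i,d_i/2)$ cover the set. Take $r_i=d_i/2$. At most $C$ indices have $d_i=\frac14$.

For any other index, let $B=B(x_i,d_i)$, so that $\max_{\overline B}W=8$. The interior gradient estimate for harmonic functions gives $W\le2$ on $B(x_i,cd_i)$.

The Markov–Kellogg inequality [11] states that $\sup_B|Dq|\le N^2d_i^{-1}\sup_B|q|$ for polynomials $q$ of degree at most $N$. Applied to the components of $DP$, it shows that $W\ge4$ on a subset of $B$ of measure at least $cN^{-2n}|B|$. Since $\psi$ vanishes on a fixed fraction of $B$, Poincaré's inequality gives
$$(|D\psi|)_B\ge c\,d_i^{-1}(\psi)_B\ge cN^{-2n}d_i^{-1}.$$

So the uncentred maximal function of $|D\psi|\mathbf 1_{B_{5/4}}$ is at least $cN^{-2n}d_i^{-1}$ on $B(x_i,d_i/10)$. The $L^2$ maximal inequality and (5) yield $N^{-4n}\sum d_i^{n-2}\le CN^2$. ∎

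*Proof of Theorem 1(a).* Let $u\in\mathcal H_p$ and take $P$ from Lemma 4, so that $|Du-DP|\le\delta:=C_1\varepsilon$ in $B_{3/2}$, with $C_1\ge1$. Apply Lemma 5 to $P/(2\delta)$ with $N=\lceil C\log(1/\varepsilon)\rceil$. The resulting balls cover $\overline B_1\cap\{w\le\delta\}$, and $M_i\le17\delta$.

Let $s=(4n+3)\log\log(1/\varepsilon)/\log(1/\varepsilon)$, which is at most $1$ for small $\varepsilon$. Then
$$\sum_iM_i^sr_i^{n-2}\le C\varepsilon^s\big(\log(1/\varepsilon)\big)^{4n+2}=\frac C{\log(1/\varepsilon)}\le\frac12 .$$
Lemma 3 shows that $s$ is admissible. ∎

## 4. Large exponents: proofs of Theorems 2 and 1(b)

Write $\alpha=\alpha_n$. Unless stated otherwise, constants in this section do not depend on $p$. Theorem O will control the averages of $Du$ down to scale $p^{-4}$. The main step is to pass from these averages to pointwise values.

### 4.1 Averages of the gradient

The rate in the next lemma is due to Bungert [12]. We include a proof to make its uniformity clear.

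**Lemma 6.** *Let $u$ be $p$-harmonic near $\overline B_1$, with $|Du|\le1$. Let $v$ be $\infty$-harmonic in $B_1$ with the same boundary values. Then $|u-v|\le C(n)p^{-1/4}$ for $p\ge p(n)$.*

*Proof.* Assume $0\le u\le2$, and put $\lambda=(2n/(p-2))^{1/4}$. We use two results of Jensen [13]. First, $v$ is $1$-Lipschitz. Second, there is a viscosity solution $z\in C(\overline B_1)$ of
$$\min\{|Dz|-\lambda,\,-\Delta_\infty z\}=0$$
with boundary values $u$ and $v\le z\le v+C\lambda$.

For large $p$ we have $0\le z\le3$ and $\lambda\le1/12$. Put $\tilde z=z-\lambda z^2$. By the chain rule, every $(q,Z)$ in the closed second-order subjet of $\tilde z$ satisfies $q\ne0$ and $Z\hat q\cdot\hat q\le-2\lambda^3$, where $\hat q=q/|q|$.

Let $(x,y)$ maximize $u(x)-\tilde z(y)-|x-y|^2/(2\lambda)$ over $\overline B_1\times\overline B_1$. Comparison with $(y,y)$ gives $|x-y|\le2\lambda$.

Suppose both points are interior. The theorem on sums [14] gives $(q,X)$ in the closed superjet of $u$ at $x$ and $(q,Z)$ in the closed subjet of $\tilde z$ at $y$, with $X\le Z\le3\lambda^{-1}I$. Since $Du(x)=q\neq0$, the equation for $u$ yields
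$$0\le\operatorname{tr}X+(p-2)X\hat q\cdot\hat q\le\frac{3n}\lambda-2(p-2)\lambda^3=-\frac n\lambda ,$$
a contradiction.

Hence $x$ or $y$ lies on $\partial B_1$. In either case $u(x)\le z(y)+2\lambda$, so the maximum is at most $11\lambda$. Thus $u\le v+C\lambda$. Applying this to $2-u$ gives the other inequality. ∎

**Lemma 7.** *In the setting of Theorem 2(i), $v$ is $\infty$-harmonic, and the averages $G_j(x)=(Du_j)_{B(x,p_j^{-4})}$ converge locally uniformly to $Dv$.*

*Proof.* By Lemma 6, $v$ is locally a uniform limit of $\infty$-harmonic functions. So it is $\infty$-harmonic, and it is $C^1$ by Theorem O.

Let $x$ range over a compact set, and fix $R_0\le1$ smaller than the distance of this set from $\partial\Omega$. Write $p=p_j$ and $m_r=(Du_j)_{B(x,r)}$. Compare $u_j$ with its $\infty$-harmonic replacement in $B(x,R)$, where $R\le R_0$. Lemma 6, the divergence theorem and Theorem O give
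$$|m_r-m_{r'}|\le C\Big(p^{-1/4}\frac R{r'}+\Big(\frac rR\Big)^\alpha\Big)\qquad(0<r'\le r\le R/2). \tag{6}$$

Put $r_1=R_0p^{-1/8}$. For $r\le r_1$ and $r'\in[r/2,r]$, the choice $R=p^{1/8}r$ gives $|m_r-m_{r'}|\le Cp^{-\alpha/8}$. It takes $O(\log p)$ such steps to go from $r_1$ to $p^{-4}$.

Now fix $\rho\le R_0/2$ and use (6) once more, with $(r',r,R)=(r_1,\rho,R_0)$. For large $j$ we obtain
$$|G_j(x)-m_\rho|\le Cp^{-\alpha/8}\log p+C(\rho/R_0)^\alpha .$$
As $j\to\infty$, $m_\rho\to(Dv)_{B(x,\rho)}$ uniformly in $x$. Let $j\to\infty$ and then $\rho\to0$. ∎

### 4.2 The gradient at a contact point

For $e\in\mathbb R^n$ define
$$F_e(Y)=|Y|^{1/2}-e\cdot Y.$$
This plays the role of the function $|Du|^2-u_{x_n}$ in the flatness estimate of Evans and Smart [15]. The difference is that $F_e$ is concave along rays, which will let us bound $|Du|$ from below.

If $p\ge n$, then (3) gives $\mathcal R\le\frac{n-1}{p-1}\mathcal T\le\mathcal T$. Hence, by (4), wherever $0<w\le1$ and for any constant vector $Y$,
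$$L[F_e(Du)]=\tfrac12w^{-3/2}\big(\mathcal T-\tfrac12\mathcal R\big)\ge\tfrac18(\mathcal R+\mathcal T)=\tfrac1{16}L|Du-Y|^2. \tag{7}$$

**Lemma 8.** *Let $p\ge\max\{n,16\}$, and let $u$ be $p$-harmonic with $w\le1$ in $B=B(y,p^{-3})$. Put $Y=Du(y)$. Suppose that $|Y|\ge c_0>0$ and*
$$F_e(Du(x))\le F_e(Y)+\Lambda|x-y|\qquad\text{for }x\in B.$$
*Then $|(Du)_{B(y,p^{-4})}-Y|\le C(n,c_0,\Lambda)\,p^{-1/2}$.*

*Proof.* In $B$ define
$$\ell=F_e(Y)+\Lambda p^{-3}-F_e(Du)+\tfrac1{16}|Du-Y|^2 .$$
Then $\ell\ge\frac1{16}|Du-Y|^2$ and $\ell(y)=\Lambda p^{-3}$. By (7), $L\ell\le0$ on $\{w>0\}$.

Let $\sigma=c_0/p$ and $U=\{x\in B:|Du-Y|<\sigma\}$. Put $\nu_0=Y/|Y|$ and $a_0=I+(p-2)\nu_0\otimes\nu_0$. On $U$ we have
$$\big|w/|Y|-1\big|\le1/p,\qquad |\nu-\nu_0|\le2/p.$$
So the matrix $A=(w/|Y|)^{p-2}a$ satisfies $C^{-1}a_0\le A\le Ca_0$ on $U$, with an absolute constant $C$. Set $A=a_0$ on $B\setminus U$.

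Let $f=\min\{\ell,\sigma^2/32\}$. It satisfies $\operatorname{div}(ADf)\le0$ weakly in $U$, and it is constant on $\{\ell>\sigma^2/32\}$. These two open sets cover $B$. So $f$ is a nonnegative, locally Lipschitz supersolution in all of $B$.

Under the substitution $x=y+a_0^{1/2}z$, the operator becomes uniformly elliptic with absolute constants. The ball $\{|z|<4p^{-4}\}$ is mapped into $B$. The image $E$ of $\{|z|<p^{-4}\}$ contains $B'=B(y,p^{-4})$, and $|E|=\sqrt{p-1}\,|B'|$. The weak Harnack inequality [10, Theorem 8.18] gives $(f)_E\le C(n)f(y)$. Therefore
$$(f)_{B'}\le C\Lambda p^{-5/2}.$$

Since $f=\sigma^2/32$ outside $U$, it follows that $|B'\setminus U|\le C\Lambda c_0^{-2}p^{-1/2}|B'|$. Finally, $|Du-Y|$ is at most $\sigma$ on $U$ and at most $2$ elsewhere. Averaging over $B'$ proves the lemma. ∎

*Proof of Theorem 2(i).* Fix $x_0\in\Omega$ and put $\xi=Dv(x_0)$. Let $\mathcal K$ be the set of all subsequential limits of $Du_j(x_j)$ with $x_j\to x_0$. It suffices to show that $\mathcal K=\{\xi\}$.

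We first claim that
$$F_e(Y)\le\mu:=\max\{0,F_e(\xi)\}\qquad\text{for all }Y\in\mathcal K,\ e\in\mathbb R^n. \tag{8}$$
Suppose instead that $F_e(Y)>\mu+2\kappa$ for some $\kappa>0$. Choose $\overline B(x_0,R)\subset\Omega$ on which $F_e(Dv)\le\mu+\kappa$. Let $y_j$ maximize
$$F_e(Du_j(x))-\Lambda|x-x_0|,\qquad\Lambda=4(1+|e|)/R,$$
over this ball. Along a subsequence, the maximum exceeds $\mu+2\kappa$.

Since $F_e(Du_j)\le1+|e|$, we get $|y_j-x_0|\le R/4$. Also $F_e(Du_j(y_j))>\mu+2\kappa$, and $F_e(0)=0$, so $|Du_j(y_j)|\ge c_0>0$ with $c_0$ independent of $j$. Lemma 8 therefore applies at $y_j$. Together with Lemma 7 it gives $Du_j(y_j)-Dv(y_j)\to0$. This contradicts $F_e(Dv(y_j))\le\mu+\kappa$, and proves (8).

Taking $e=0$ in (8) gives $|Y|\le|\xi|$, which settles the case $\xi=0$. If $\xi\ne0$, take $e=\xi/|\xi|^{3/2}$, so that $F_e(\xi)=0$. Then
$$|Y|^{1/2}\le\frac{\xi\cdot Y}{|\xi|^{3/2}}\le\frac{|Y|}{|\xi|^{1/2}}\le|Y|^{1/2}.$$
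Equality holds throughout, so $\mathcal K\subset\{0,\xi\}$.

Suppose that $Du_j(x_j)\to0$ along a subsequence, with $x_j\to x_0$. By Lemma 7 there are $x_j'\to x_0$ with $|Du_j(x_j')|>|\xi|/2$. The segment $[x_j,x_j']$ then contains a point where $|Du_j|=|\xi|/2$. This produces an element of $\mathcal K$ of length $|\xi|/2$, which is impossible. ∎

### 4.3 Consequences

Theorem 2(i), Theorem O and the Arzelà–Ascoli theorem give, by contradiction, a constant $C_2=C_2(n)$ with the following property. For each $\rho\in(0,\frac18)$ there is $p_1(n,\rho)$ such that
$$\sup_{B(x,2\rho)}|Du-Du(x)|\le C_2\rho^\alpha\qquad\text{for }p\ge p_1,\ u\in\mathcal H_p,\ x\in\overline B_1. \tag{9}$$

*Proof of Theorem 1(b).* Fix $s>2/\alpha$. Cover $\overline B_1\cap\{w\le\rho^\alpha\}$ by at most $C(n)\rho^{-n}$ balls of radius $\rho$ centred in this set. By (9), for $p\ge p_1(n,\rho)$ the sum in (2) is at most
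$$C(n)(1+C_2)^s\rho^{\alpha s-2}.$$
Choose $\rho=\rho(n,s)$ so that this is at most $\frac12$. By Lemma 3, $s$ is admissible for all $p\ge p_1$. For $p\le p_1$ we have $s_*\le s_0\le p_1$, by [2] or by part (c). ∎

*Proof of Theorem 2(ii).* Choose $\rho$ with $(1+C_2)\rho^\alpha\le\rho^\beta$. Let $p\ge p_1(n,\rho)$, $u\in\mathcal H_p$, $x\in B_1$ and $r_k=\rho^k$.

The bound $\sup_{B(x,r_k)}w\le r_k^\beta$ holds for $k=0$. By (9) and scaling, it passes from $k$ to $k+1$ as long as $w(x)\le\rho^\alpha r_k^\beta$. If this condition first fails at $k$, then (F1) and (F2) give
$$|Du(y)-Du(x)|\le C(n,p,\rho)\,r_k^{\beta-1}|y-x|\qquad\text{for }y\in B(x,r_k).$$
Whether or not the condition ever fails, we obtain $|Du(y)-Du(x)|\le C(n,p,\beta)|y-x|^\beta$ in $B(x,1)$. ∎

## 5. A strict gain for every p: proof of Theorem 1(c)

Constants may now depend on $n,p,s$. The idea of controlling the full Hessian by $g$, through the rigidity of solutions with $g=0$, is due to Kim [3]. The next lemma is a version of his filled-ball lemma, valid for all $p>1$. Put
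$$\delta=\tfrac18\exp\Big(-\frac{4(n-1)}{p-1}\Big).$$

**Lemma 9.** *Let $u$ be $p$-harmonic in $B_3$, with $w\le K$, $\sup_{B_2}w=1$ and $\inf_{B_2}w\le\delta$. Then*
$$\int_{B_{5/2}\cap\{w>1/2\}}|g|^2\ge c(n,p,K)>0.$$

*Proof.* Suppose not. By (F1) and (F2), there is a limit solution satisfying the same hypotheses, and a point $y\in\overline B_2$ with $w(y)=1$ near which $g=0$. By analyticity, $g=0$ on the component $G$ of $\{w>0\}$ containing $y$.

In $G$ we have $(\nu\cdot D)\nu=0$, so the integral curves of $\nu$ are straight. Taking the divergence of this identity shows that $H=\operatorname{div}\nu$ satisfies
$$H'=-|S|^2\le-\frac{H^2}{n-1}$$
along these lines. The function $f=w^{-(p-1)/(n-1)}$ has $f'/f=H/(n-1)$. Hence $f''\le0$.

Let $x\in G\cap\overline B_2$. Concavity prevents $f$ from blowing up along the line, so $x+t\nu(x)\in G$ for all $|t|<1$. A positive concave function on $(-1,1)$ satisfies $|f'(0)|\le f(0)$. Thus
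$$|D\log w|=|h|\le\frac{n-1}{p-1}\qquad\text{on }G\cap\overline B_2 .$$
Integrating along segments from $y$ shows that $\overline B_2\subset G$ and $w\ge8\delta$ there. This contradicts $\inf_{B_2}w\le\delta$. ∎

**Proposition 10.** *Let $s>0$, and suppose that*
$$\sup_{u\in\mathcal H_p}\int_{B_{3/2}\cap\{w>0\}}w^s|g|^2<\infty. \tag{10}$$
*Then some $s'\in(0,s)$ is admissible.*

*Proof.* Let $u\in\mathcal H_p$. For a dyadic cube $Q$ with centre $x_Q$ and diameter $r_Q$, put
$$M(Q)=\sup_{B(x_Q,2r_Q)}w,\qquad \mu_t(Q)=M(Q)^tr_Q^{n-2}.$$
Call $Q$ *rough* if $\inf_{B(x_Q,2r_Q)}w<\delta M(Q)$. If $Q$ is not rough, (F2) gives $I_t(u;Q)\le C(n,p,t)\mu_t(Q)$ for every $t>0$.

Start with the dyadic cubes that meet $B_1$ and have one fixed diameter, at most $\frac1{10}$. Subdivide the rough cubes, stop at the others, and repeat. Let $\mathcal Q_k$ be the family of rough cubes in generation $k\ge0$. We claim that
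$$\sum_{k\ge0}\sum_{Q\in\mathcal Q_k}\mu_s(Q)\le C_3, \tag{11}$$
with $C_3$ independent of $u$.

Let $K=8^{1/s}$. For $k\ge1$, call $Q\in\mathcal Q_k$ *doubling* if its parent $\hat Q$ satisfies $M(\hat Q)\le KM(Q)$. The non-doubling rough children of a cube $\hat Q$ contribute at most
$$2^n\cdot2^{2-n}K^{-s}\mu_s(\hat Q)=\tfrac12\mu_s(\hat Q). \tag{12}$$

If $Q$ is doubling, then $w\le KM(Q)$ on $B(x_Q,3r_Q)$, because this ball lies in $B(x_{\hat Q},2r_{\hat Q})$. Lemma 9 and scaling give
$$\mu_s(Q)\le C\int_{E_Q}w^s|g|^2,\qquad E_Q=B(x_Q,\tfrac52r_Q)\cap\{w>M(Q)/2\}\subset B_{3/2}.$$

The sets $E_Q$ of doubling cubes have bounded overlap. Indeed, suppose $y\in E_Q\cap E_{Q'}$ and $r_{Q'}\le r_Q/20$. Then $M(Q')\ge w(y)/K\ge M(Q)/(2K)$. Using the roughness of $Q'$, and (F1) in $B(y,r_Q/2)$, we get
$$\frac{M(Q)}{4K}\le\operatorname{osc}_{B(y,5r_{Q'})}w\le CKM(Q)\Big(\frac{r_{Q'}}{r_Q}\Big)^\theta .$$
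So all doubling cubes with $y\in E_Q$ have comparable size, and their number is bounded.

By (10), the doubling cubes therefore contribute at most $C$ in total. The same holds for generation $0$. By (12), each partial sum $\Sigma$ over the generations $k\le m$ satisfies $\Sigma\le C+\frac12\Sigma$. This proves (11).

By (11), there is $k\le k_1:=\lceil4C_3\rceil$, depending on $u$, with $\sum_{Q\in\mathcal Q_k}\mu_s(Q)\le\frac14$. The number of cubes in generations up to $k_1$ is bounded independently of $u$. Moreover, $M^{s'}\to M^s$ uniformly for $M\in[0,1]$ as $s'\uparrow s$. Hence there is $s'\in(0,s)$, independent of $u$, with
$$\sum_{Q\in\mathcal Q_k}\mu_{s'}(Q)\le\tfrac12 .$$

The part of $B_1$ outside the cubes of $\mathcal Q_k$ is covered by boundedly many non-rough cubes, so its $I_{s'}$ integral is uniformly bounded. Apply Lemma 3 to the balls $B(x_Q,r_Q)$, $Q\in\mathcal Q_k$. ∎

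*Proof of Theorem 1(c).* Every admissible $s$ satisfies (10), by scaling and covering, because $w|g|\le|D^2u|$. Proposition 10 then shows that the admissible set is $(s_*,\infty)$.

It remains to prove (10) for $s=s_0$. By (4) and (3), on $\{w>0\}$,
$$\operatorname{div}(w^saD\log w)=w^{s-2}\big(\mathcal T+(s-p+1)\mathcal R\big)\ge w^s\big(s|g|^2+(p-1)(s-s_0)h^2\big).$$
Test this with $\eta^2\chi(w)$. Here $0\le\eta\in C_c^\infty(B_2)$, and $\chi$ is smooth, nondecreasing, zero near $0$, and at most $1$. The term containing $\chi'$ has a favourable sign, so
$$\int\eta^2\chi\,w^s\big(s|g|^2+(p-1)(s-s_0)h^2\big)\le C\int\eta|D\eta|\,\chi\,w^s|D\log w|. \tag{13}$$

First take $s=2s_0$. Since $|D\log w|^2=h^2+|g|^2$, Young's inequality and $\chi\uparrow1$ give
$$\int_{B_{7/4}\cap\{w>0\}}w^{2s_0}|D\log w|^2\le C .$$
Now take $s=s_0$ in (13), with $\eta\in C_c^\infty(B_{7/4})$ equal to $1$ on $B_{3/2}$. The right side is bounded, by the Cauchy–Schwarz inequality and the last estimate. Letting $\chi\uparrow1$ gives (10) for $s=s_0$. Proposition 10 yields $s_*<s_0$. ∎
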